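# Clusters, Stirling words and real zeros for consecutive patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elizalde, Troyka and Zhuang proved that descents and peaks of inverse $2134\cdots(r+1)$-clusters are equidistributed with plateau statistics of $r$-Stirling permutations. We strengthen this to a bijection that preserves the corresponding sets of letters, and extend it to chains of arbitrary patterns ending in their largest letter. The resulting multivariate enumerators are stable. We also solve their problem on $1324$-clusters. Finally, we prove their real-rootedness conjecture for all but finitely many patterns. In fact its conclusion holds for every sufficiently long pattern and every permutation length.

## 1. Introduction

All patterns are consecutive, and $\operatorname{occ}_\sigma(\tau)$ is the number of occurrences of $\sigma$ in $\tau$. We write des, pk and lpk for the numbers of descents, peaks and left peaks, where a left peak of $\tau$ is a peak of $0\tau$. The same statistics of $\tau^{-1}$ are ides, ipk and ilpk. A *$\sigma$-cluster* is a permutation with a set of marked occurrences of $\sigma$ such that every pair of adjacent positions lies in a marked occurrence.

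### Known results

Zhuang's refinement [Z] of the Goulden–Jackson cluster method gives the joint distribution of $\operatorname{occ}_\sigma$ with ides, ipk or ilpk, once the $\sigma$-clusters have been counted by that statistic. He carried this out for monotone patterns and for a family of adjacent transpositions.

Elizalde, Troyka and Zhuang treated $2134\cdots(r+1)$. Their main theorem [ETZ, Theorem 1.1], proved by matching recurrences, is the following.

> On inverse $2134\cdots(r+1)$-clusters with $k$ occurrences, the pairs (des, pk) and (des, lpk) are distributed as (leading plateaus, ascent-plateaus) and (leading plateaus, left ascent-plateaus) are on $r$-Stirling permutations of order $k$.

A leading plateau is an adjacency of the first two copies of a letter. It is an ascent-plateau if a smaller letter immediately precedes it. It is a left ascent-plateau if it is an ascent-plateau or begins the word.

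They also proved that the three univariate cluster polynomials are real-rooted, and asked for the enumeration of $1324$-clusters [ETZ, Problem 5.1]. Extending [Z, Conjecture 6.1], they conjectured that the ides, ipk and ilpk polynomials of the $\sigma$-avoiding permutations in $\mathfrak S_n$ are real-rooted, whenever $\sigma\in\mathfrak S_m$, $m\ge3$, is monotone or is an adjacent transposition other than $1324$ [ETZ, Conjecture 5.7]. They checked this for $m\le50$ and $n\le70$.

To our knowledge, the conjecture has not been proved for any pattern. Recent real-rootedness theorems of Alexandersson [A] and of Tang and Yan [TY] concern other classes of permutations.

### New results

Let $\sigma^{(1)},\dots,\sigma^{(k)}$ be patterns such that $\sigma^{(i)}\in\mathfrak S_{r_i+1}$ ends in its largest letter and begins with $p_i+1\ge2$. Thus $1\le p_i<r_i$. Let $w^{(i)}$ be the inverse of $\sigma^{(i)}$, and put $N_i=r_1+\dots+r_i$. Define two sets.

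- $\mathcal P_k$ is the set of $\pi\in\mathfrak S_{N_k+1}$ such that, for each $i$, the inverse $\pi^{-1}$ has an occurrence of $\sigma^{(i)}$ in positions $N_{i-1}+1,\dots,N_i+1$.
- $\mathcal Q_k$ is the set of words with $r_i$ copies of each $i\le k$ in which no letter smaller than $i$ lies between the $p_i$-th and the last copy of $i$.

If all the $\sigma^{(i)}$ equal one non-overlapping pattern (two occurrences share at most one position), then $\mathcal P_k$ is its set of inverse clusters with $k$ occurrences. If all $p_i=1$, then $\mathcal Q_k$ is the set of Stirling permutations of a multiset.

For $\rho\in\mathcal Q_k$, let $\hat\rho\in\mathfrak S_{N_k}$ be obtained by replacing the $j$-th copy of $i$ by $N_{i-1}+w^{(i)}_j$. Let $\lambda_i$ be the letter that replaces the last copy of $i$.

A *gap* is a pair $(a,b)$ of adjacent letters. Its *name* is $b^-$ if $a<b$. If $a>b$, its name is $a^+$, and $a$ is called a *descent top*. Let $\mathcal G(\pi)$ be the set of names of the gaps of $0\pi$, and $\mathcal G(\rho)$ the set of names of the gaps of $0\hat\rho0$. Each has $N_k+1$ elements.

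**Theorem 1.** There is an explicit bijection $\mathcal P_k\to\mathcal Q_k$, $\pi\mapsto\rho$, with these properties:

1. $\pi$ and $\hat\rho$ have the same first letter.
2. $\mathcal G(\pi)$ is obtained from $\mathcal G(\rho)$ by replacing each name $\lambda_i^+$ by $(N_i+1)^-$.

In particular, the descent tops, peak letters and left peak letters of $\pi$ are exactly those of $\hat\rho$ that lie outside $\{\lambda_1,\dots,\lambda_k\}$.

Take every $\sigma^{(i)}=2134\cdots(r+1)$. A copy other than the last is then a descent top of $\hat\rho$ exactly when it starts a leading plateau. It is a (left) peak exactly when it starts a (left) ascent-plateau. So [ETZ, Theorem 1.1] follows by taking cardinalities in this special case.

A polynomial is *stable* if it does not vanish when all its variables lie in the open upper half-plane. Put
$$\tilde G_k=\sum_{\pi\in\mathcal P_k}\ \prod_{g\in\mathcal G(\pi)}x_g,$$
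and define $G_k$ in the same way with the first gap omitted.

**Theorem 2.** The polynomials $\tilde G_k$ and $G_k$ are given by the recurrences (1) below, and they are stable. The des, pk and lpk polynomials of $\mathcal P_k$ are real-rooted.

This supplies the input to Zhuang's method for all non-overlapping patterns that end in their largest letter. (If such a pattern begins with $1$, it has just one cluster for each $k$.) The next result solves [ETZ, Problem 5.1].

**Theorem 3.** Every $1324$-cluster has $\operatorname{ides}=\operatorname{ipk}=\operatorname{ilpk}$. Moreover,
$$\sum_{\text{clusters}}s^{\text{marks}}\,t^{\operatorname{ides}}x^{\text{length}}=\frac{x^2\mathcal N}{1-x\mathcal N},\qquad \mathcal N=\sum_{j\ge d\ge1}\frac1j\binom jd\binom j{d-1}t^d(sx^2)^j .$$

**Theorem 4.** There is an absolute constant $m_0$ with the following property. For every pattern $\sigma$ of length $m\ge m_0$, every $n\ge1$, every $s\in[0,1]$ and each $\operatorname{st}\in\{\operatorname{ides},\operatorname{ipk},\operatorname{ilpk}\}$, the polynomial
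$$\sum_{\tau\in\mathfrak S_n}s^{\operatorname{occ}_\sigma(\tau)}t^{\operatorname{st}(\tau)}$$
has only real zeros.

The case $s=0$ proves both conjectures for $m\ge m_0$, and extends them to all $m!$ patterns of each such length. We do not compute $m_0$, and we do not settle the conjectures for the finitely many shorter patterns.

## 2. Proof of Theorem 1

We use induction on $k$. For $k=1$ we have $\pi=w_1\cdots w_{r+1}$ and $\hat\rho=w_1\cdots w_r$. Only the last names differ, and they are $(r+1)^-$ and $\lambda_1^+$.

Let $k\ge2$. Write $N=N_{k-1}$, $r=r_k$, $p=p_k$ and $a_j=N+w^{(k)}_j$. Then
$$a_{p+1}=N+1,\qquad a_r=\lambda_k,\qquad a_{r+1}=N_k+1.$$
The $k$-th condition on $\pi$ says that $a_1,\dots,a_{r+1}$ appear in this order.

Every $\pi'\in\mathcal P_{k-1}$ ends in $N+1$, because each pattern ends in its largest letter. So each element of $\mathcal P_k$ arises exactly once from the following construction.

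1. Choose $\pi'\in\mathcal P_{k-1}$ and a nonempty set $X$ of gaps of $0\pi'$.
2. Cut $a_1\cdots a_p$ into $|X|$ nonempty factors, and insert them from left to right into the gaps in $X$.
3. Append $a_{p+2}\cdots a_{r+1}$.

In a word of $\mathcal Q_k$, the only condition on the letter $k$ is that its copies numbered $p,\dots,r$ are adjacent. Inserting copies of $k$ does not affect the conditions on smaller letters. So each $\hat\rho$ arises exactly once as follows. Perform steps 1 and 2 on $0\hat\rho'0$ for some $\rho'\in\mathcal Q_{k-1}$, and then insert $a_{p+1}\cdots a_r$ directly after $a_p$.

Suppose that $\pi'\mapsto\rho'$. By induction, the renaming matches the gaps of $\pi'$ bijectively with those of $\rho'$, and it matches the two first gaps. Define $\pi\mapsto\rho$ by using matched sets $X$ and the same factorization of $a_1\cdots a_p$. On each side, the factors are inserted in that side's own left-to-right order.

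On both sides, the names in $X$ disappear and the other old names remain. Each factor $a_b\cdots a_c$ creates the names $a_b^-$ and $a_c^+$, together with the names of its internal gaps. For the last factor in $\hat\rho$, this uses $a_p>a_{p+1}$. Both sides also acquire the internal gaps of $a_{p+1}\cdots a_r$.

One new gap remains. Its name is $a_{r+1}^-=(N_k+1)^-$ in $\pi$, and $a_r^+=\lambda_k^+$ in $\hat\rho$. This proves property 2. Both first letters become $a_1$ if $X$ contains the first gap, and otherwise neither changes. This proves property 1.

Finally, $N_i+1$ is never a descent top of $\pi$, since it comes after all smaller letters. A letter is a left peak exactly when both of its names occur, and a peak when in addition it is not the first letter. The last assertion follows. ∎

For example, take two copies of $3214$. The permutation $\pi=6325147$ arises from $3214$ by using the gaps $3^-$ and $2^+$. Hence $\hat\rho=632541$ and $\rho=211221$, with $\lambda_1=1$ and $\lambda_2=4$.

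## 3. Proof of Theorem 2

Attaching variables to gaps to prove stability follows Haglund and Visontai [HV], whose operator for Stirling permutations corresponds to $p=1$. Brändén and Leander [BL] prove related stability results for linear extensions, and also pass from them to peaks.

Keep the notation of Section 2. Let $Y$ be the product of the variables of the $r$ internal gaps of $a_1\cdots a_{r+1}$. Put $b_0=x_{a_1^-}$. For $1\le j<p$, let $b_j=x_{a_j^+}$ if $a_j<a_{j+1}$, and $b_j=x_{a_{j+1}^-}$ otherwise.

Cutting between $a_j$ and $a_{j+1}$ multiplies the weight by $b_j$. Deleting $j$ old names in all possible ways is the operator $e_j(\partial)$, the $j$-th elementary symmetric polynomial in the derivatives with respect to the old variables. With $\tilde G_0=x_{1^-}$ and $G_0=1$, we obtain
$$\begin{aligned}\tilde G_k&=Yb_0\sum_{j\ge1}e_{j-1}(b_1,\dots,b_{p-1})\,e_j(\partial)\,\tilde G_{k-1},\\ G_k&=Y\sum_{j\ge0}e_j(b_0,\dots,b_{p-1})\,e_j(\partial)\,G_{k-1}.\end{aligned}\tag{1}$$
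In the second formula, the terms containing $b_0$ are those in which the first gap is not chosen.

We use three known theorems; for the first two see [BB, W].

- *Borcea–Brändén.* Let $T$ be a linear operator on multi-affine polynomials in $x_1,\dots,x_\nu$. If $T\prod_i(x_i+y_i)$ is stable, then $T$ sends stable polynomials to stable polynomials or to zero.
- *Grace–Walsh–Szegő.* The value of a symmetric multi-affine polynomial at points of an open half-plane equals its value at $(\xi,\dots,\xi)$ for some $\xi$ in that half-plane.
- *Maló.* The coefficientwise product of two polynomials with only real nonpositive zeros is real-rooted or zero.

Up to a monomial factor, each operator in (1) is $T=\sum_je_{j-d}(b_d,\dots,b_{p-1})e_j(\partial)$ with $d\in\{0,1\}$. Suppose that $T\prod_i(x_i+y_i)$ vanishes at a point with all variables in the upper half-plane. The numbers $1/(x_i+y_i)$ lie in the lower half-plane. Two applications of Grace–Walsh–Szegő give $\beta,\xi$ with $\operatorname{Im}\beta>0>\operatorname{Im}\xi$ and
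$$\sum_j\binom{p-d}{j-d}\binom\nu j(\beta\xi)^j=0 .$$
Maló's theorem forces $\beta\xi\in(-\infty,0]$, which is impossible. By induction, $\tilde G_k$ and $G_k$ are stable.

Real specialization and identification of variables preserve stability when the result is nonzero. Setting all $x_{a^-}=1$ and $x_{a^+}=t$ therefore proves the claim for des.

For peaks, replace each factor $x_{a^\pm}$ that occurs in a monomial without its partner by $(x_{a^-}+x_{a^+})/2$. The new polynomial is multi-affine and symmetric in each pair. It agrees with the old one when $x_{a^-}=x_{a^+}$ for all $a$. So it is stable, by Grace–Walsh–Szegő. For $\tilde G_k$, the same specialization now gives the real-rooted polynomial
$$\Big(\frac{1+t}2\Big)^{N_k+1}\sum_{\pi}\Big(\frac{4t}{(1+t)^2}\Big)^{\operatorname{lpk}\pi}.$$
For $G_k$ it gives the analogous polynomial for pk. We conclude with an observation that will be used again.

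$(*)$ If $(1+t)^aF(4t/(1+t)^2)$ is a real-rooted polynomial, then so is $F$. Indeed, every complex number equals $4t/(1+t)^2$ for some $t\ne-1$. ∎

## 4. Proof of Theorem 3

We refine the Catalan decomposition of Elizalde and Noy [EN]. Consecutive marked occurrences start $2$ or $3$ positions apart. Split the marks into maximal runs with differences $2$.

A run of $j$ marks forms a permutation $\tau$ of length $2j+2$, subject exactly to
$$\tau_{2i-1}<\tau_{2i+1}<\tau_{2i}<\tau_{2i+2}\qquad(1\le i\le j).$$
So $\tau^{-1}$ begins with $1$ and ends with $2j+2$. In between, it is a shuffle of $3,5,\dots,2j+1$ with $2,4,\dots,2j$ in which each $2i+1$ precedes $2i$. Writing $U$ for odd letters and $D$ for even letters identifies these shuffles with the Dyck words of semilength $j$.

The descents of $\tau^{-1}$ are exactly the factors $UD$. Each is preceded by an ascent, so each is a peak. Dyck words are counted by their factors $UD$ by the Narayana numbers, which are the coefficients of $\mathcal N$.

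Successive runs share one letter, which is the largest letter of one run and the smallest of the next. They can therefore be glued in exactly one way, and all three statistics add. Clusters with $c$ runs contribute $x(x\mathcal N)^c$. Summing over $c\ge1$ proves the formula. ∎

## 5. Proof of Theorem 4

We deform $s$ from $1$ to $0$ and show that two zeros never collide. The notation of this section is independent of the previous ones. Fix the statistic st.

### 5.1 Random words

For $\tau\in\mathfrak S_n$, define $\delta$ and $h_\tau$ by the following table, where $y=4t/(1+t)^2$.

| st | $\delta$ | $h_\tau(t)$ | alphabet size $q$ | signs of the letters |
|---|---|---|---|---|
| ides | $0$ | $t^{\operatorname{ides}\tau+1}$ | $\kappa$ | $+,+,\dots,+$ |
| ipk | $0$ | $(\frac{1+t}2)^{n+1}y^{\operatorname{ipk}\tau+1}$ | $2\kappa$ | $-,+,\dots,-,+$ |
| ilpk | $1/2$ | $(\frac{1+t}2)^{n}y^{\operatorname{ilpk}\tau}$ | $2\kappa$ | $+,-,+,\dots,-,+$ |

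In each case $h_\tau$ has nonnegative coefficients, degree at most $n$, and $h_\tau(1)=1$. Define a polynomial $\Omega_\tau$ and a function $p_\tau$ by
$$\sum_{k\ge0}\Omega_\tau(k+\delta)t^k=\frac{h_\tau(t)}{(1-t)^{n+1}},\qquad p_\tau(\kappa)=\frac{\Omega_\tau(\kappa)}{\kappa^n}.$$

Let $\Lambda$ be the set of positive elements of $\delta+\mathbb Z$. For $\kappa\in\Lambda$, take an ordered alphabet of $q$ letters, signed as in the table. Standardize a word by ranking equal letters from left to right if their sign is $+$, and from right to left otherwise.

We use the generating functions for the ordinary, enriched and left enriched order polynomials of a chain [Sta, Ste, P]. They say that *$p_\tau(\kappa)$ is the probability that a uniformly random word of length $n$ has standardization $\tau$*.

A word is determined by its content and its standardization, and $q\ge2$ when $\kappa>1$. Hence
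$$p_\tau(\kappa)\le\binom{q+n-1}{n}q^{-n}\le(n+1)2^{-n}\qquad(\kappa\in\Lambda,\ \kappa>1).\tag{2}$$
Also, $\Omega_\tau(\kappa)$ is a convex combination of the polynomials $\binom{\kappa-\delta+n-j}{n}$ with $0\le j\le n$. Hence
$$|p_\tau(\kappa)|\le\frac{(1+n/|\kappa|)^n}{n!}\qquad(\kappa\in\mathbb C\setminus\{0\}).\tag{3}$$

For $\sigma\in\mathfrak S_m$ and $s\in[0,1]$, put
$$h=\sum_{\tau\in\mathfrak S_n}s^{\operatorname{occ}_\sigma(\tau)}h_\tau,\qquad W=\sum_{\tau\in\mathfrak S_n}s^{\operatorname{occ}_\sigma(\tau)}\Omega_\tau .$$
By $(*)$, it suffices to prove that $h$ is real-rooted. Note that $0\le W(\kappa)\le\kappa^n$ on $\Lambda$, with $W(\kappa)>0$ if $s>0$. Also $W(0)=0$ if $\delta=0$.

### 5.2 The cluster expansion

For $\ell\ge2$ and $\tau\in\mathfrak S_\ell$, let $c(\tau)=\sum_S(s-1)^{|S|}$, summed over the sets $S$ of occurrences of $\sigma$ that make $\tau$ a cluster. Put
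$$z_\ell(\kappa)=\sum_{\tau\in\mathfrak S_\ell}c(\tau)p_\tau(\kappa).$$
Thus $z_\ell=0$ for $\ell<m$. Define polynomials $Z_j$ in $z=(z_2,\dots,z_n)$ by
$$Z_0=1,\qquad Z_j=Z_{j-1}+\sum_{\ell=2}^jz_\ell Z_{j-\ell}.\tag{4}$$

For a random word, expand $s^{\operatorname{occ}}=\sum_S(s-1)^{|S|}$ over all sets $S$ of occurrences, and cut the word at the adjacent pairs that $S$ does not cover. Disjoint factors of a random word are independent, so
$$W(\kappa)=\kappa^nZ_n(z(\kappa)).$$
This holds on $\Lambda$, and hence as an identity of polynomials.

**Lemma 5.** Let $\theta_m=((m-1)!)^{-1/(4m)}$, which tends to $0$. For large $m$ and all $\ell\ge m$,
$$|z_\ell(\kappa)|\le e^{-\ell/6}\quad(\kappa\in\Lambda,\ \kappa>1),\qquad |z_\ell(\kappa)|\le\theta_m^\ell\Big(1+\frac\ell{|\kappa|}\Big)^\ell\quad(\kappa\ne0).$$

*Proof.* We first show that $|c(\tau)|\le1$. This is a known cancellation for covers by intervals; compare [DK]. Give each occurrence its own variable $s$. The sum is multi-affine, so it suffices to bound it when each variable is $0$ or $1$.

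We must therefore show that $\sum(-1)^{|S|}\in\{0,\pm1\}$, where $S$ runs over the subfamilies of a given family of intervals that cover a finite ordered set. Use induction on the size of the family. The claim is clear if the set is empty, or if its least point lies in no interval. If that point lies in two intervals $I\subseteq J$, the covers containing $J$ cancel by toggling $I$, so $J$ may be deleted. If it lies in only one interval $I$, then $I$ must be used, and we delete $I$ and its points.

Now suppose $c(\tau)\ne0$. Then an occurrence starts at position $1$. Also, each of $\lfloor\ell/2m\rfloor$ disjoint windows of length $2m$ contains an occurrence starting in its first half, since its middle pair is covered.

Let $p$ be the probability of an occurrence at a given position, in a random word or in a uniformly random permutation. If $mp\le1$, independence gives
$$\Pr(c(\tau)\ne0)\le(mp)^{\max(1,\lfloor\ell/2m\rfloor)}\le(mp)^{\ell/(4m)}.$$
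For words, (2) gives $p\le(m+1)2^{-m}$. The first bound follows because $2^{-1/4}<e^{-1/6}$. For permutations, $p=1/m!$, so at most $\ell!\,\theta_m^\ell$ permutations have $c(\tau)\neq0$. The second bound follows from (3). ∎

For complex $\kappa$, long clusters need not be small, so we truncate them.

**Lemma 6.** There is $\varepsilon=\varepsilon(m)\to0$ such that the following hold for large $m$, uniformly in $\sigma$, $s$ and $n$.

**(a)** For $\kappa\in\Lambda$ with $\kappa>1$, we have $W(\kappa)=\kappa^ne^{n\psi(\kappa)}$, where $\psi(\kappa)$ is real and $|\psi(\kappa)|\le\varepsilon$.

**(b)** For each $x\ge1$ there is a real polynomial $W_x$ with $W_x(\kappa)=\kappa^ne^{n\phi_x(\kappa)}$ on $|\kappa|\ge x$. Here $\phi_x$ is analytic, real on the real axis, and $|\phi_x|\le\varepsilon$.

**(c)** For $\kappa\in\Lambda$ with $\kappa>x$, we have $|\psi(\kappa)-\phi_x(\kappa)|\le\varepsilon e^{-1000x}$. If $x\ge n/1000$, then $W_x=W$.

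*Proof.* Put $\|z\|=\sum_\ell|z_\ell|e^{\ell/12}$, and suppose $\|z\|\le1/20$. We use the standard induction on ratios from the theory of polymer models. By (4), the ratios $R_j=Z_j/Z_{j-1}$ satisfy
$$R_j=1+\sum_{\ell=2}^j\frac{z_\ell}{R_{j-1}\cdots R_{j-\ell+1}}.$$
Since $19/20>e^{-1/12}$, induction gives $|R_j-1|\le\|z\|$.

So $\Phi(z)=\frac1n\sum_{j\le n}\log R_j$ is analytic, with $Z_n=e^{n\Phi}$ and $|\Phi(z)|\le2\|z\|$. By Cauchy's estimate,
$$|\Phi(z)-\Phi(z')|\le4\|z-z'\|\qquad\text{for }\|z\|,\|z'\|\le1/40 .$$

Let $z^x$ be $z$ with the entries of index $\ell>24000x$ replaced by zero. Lemma 5 gives
$$\|z(\kappa)\|\le\sum_{\ell\ge m}e^{-\ell/12},\qquad \|z(\kappa)-z^x(\kappa)\|\le e^{-1000x}\sum_{\ell\ge m}e^{-\ell/24}$$
for $\kappa\in\Lambda$ with $\kappa>1$. For complex $\kappa$ with $|\kappa|\ge x$, it gives
$$\|z^x(\kappa)\|\le\sum_{\ell\ge m}\big(24001\,e^{1/12}\theta_m\big)^\ell .$$
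All three sums tend to $0$ as $m\to\infty$. Take $\psi=\Phi(z)$, $\phi_x=\Phi(z^x)$ and $W_x=\kappa^nZ_n(z^x)$. The last is a polynomial because each $\kappa^\ell z_\ell$ is. ∎

The maximum principle and Cauchy's estimates give
$$|W_x(\kappa)|\le\big(e^\varepsilon\max(x,|\kappa|)\big)^n\quad(\kappa\in\mathbb C),\tag{5}$$
$$|\phi_x'(\kappa)|\le\frac{2\varepsilon}{|\kappa|},\qquad|\phi_x''(\kappa)|\le\frac{8\varepsilon}{|\kappa|^2}\quad(|\kappa|\ge2x).\tag{6}$$

Write $\Delta^2f(\kappa)=f(\kappa+1)-2f(\kappa)+f(\kappa-1)$. Applying (c) and (6) with $x=\kappa/3$ gives
$$\Delta^2\log W(\kappa)=n\log(1-\kappa^{-2})+O(\varepsilon n/\kappa^2)\qquad(\kappa\in\Lambda,\ \kappa\ge3).\tag{7}$$
For $s>0$ and $1<\kappa<3$, the left side is at most $n\log(1-\kappa^{-2})+2\varepsilon n$. This follows from (a) and $W(\kappa\pm1)\le(\kappa\pm1)^n$. So, for large $m$ and $s>0$,
$$\Delta^2\log W(\kappa)\le-\frac n{2\kappa^2}\qquad(\kappa\in\Lambda,\ \kappa>1).\tag{8}$$

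### 5.3 Reduction to the absence of multiple zeros

**Proposition 7.** If $m$ is large enough, $n\ge m$ and $0<s\le1$, then $h$ has no multiple negative zero.

This implies Theorem 4. If $s=1$ or $n<m$, then $W=\kappa^n$. So $h$ is a positive multiple of the Eulerian polynomial of type A or B, which has $n$ distinct real zeros.

For $0<s\le1$, the coefficients of $h$ are nonnegative and have the same support as at $s=1$. Thus $h$ has degree $n$, no positive zero, and at most a simple zero at $0$. The set of $s\in(0,1]$ for which $h$ has $n$ distinct real zeros is open. By Proposition 7 it is also closed, so it is all of $(0,1]$. At $s=0$, the polynomial $h$ is a nonzero limit of real-rooted polynomials, so it is real-rooted.

Suppose that Proposition 7 fails along a sequence with $m\to\infty$. Then $n\to\infty$ and $\varepsilon\to0$. All limits below are taken along this sequence, and we pass to subsequences freely.

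Write the multiple zero as $t=-e^{-u}$. We may assume $u\ge0$. Indeed, for the peak statistics $h$ is palindromic. For ides, $t^{n+1}h(1/t)$ is the polynomial $h$ of the reversed pattern.

For a polynomial $F$, put
$$\mathcal S[F]=\sum_{k\ge0}(-1)^kF(k+\delta)e^{-u(k+\delta)},$$
interpreted at $u=0$ as the limit $u\downarrow0$. Then $\mathcal S[W]=e^{-u\delta}h(-e^{-u})/(1+e^{-u})^{n+1}$, and its derivative in $u$ is $-\mathcal S[\kappa W]$. So the multiple zero gives
$$\mathcal S[W]=\mathcal S[\kappa W]=0.\tag{9}$$
We may assume that either $u/\sqrt n$ is bounded below by a positive constant, or $u/\sqrt n\to0$.

### 5.4 The case where $u/\sqrt n$ is bounded below

Put $a_\kappa=W(\kappa)e^{-u\kappa}$ on $\Lambda$, and $a_\kappa=0$ on the rest of $\delta+\mathbb Z$. Let $a_\mu$ be a largest term, and put $b_j=a_{\mu+j}/a_\mu\le1$. By (9),
$$\sum_j(-1)^jb_j=\sum_j(-1)^jjb_j=0.\tag{10}$$

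If $\mu\ge6$, choose $\nu\in\Lambda\cap[\mu/3,\mu/2]$. Then
$$1\le a_\mu/a_\nu\le3^ne^{\varepsilon n-u\mu/2},$$
so $\mu\le3n/u$. Hence $\mu=O(\sqrt n)$ in all cases, and we may assume $n/\mu^2\to\beta\in(0,\infty]$.

Put $\eta=\exp(-n/(2(\mu+1)^2))$. By (8), the sequence $b_j$ is log-concave, and
$$b_1b_{-1}\le\eta,\qquad b_{\pm j}\le\eta^{\,j-1}\quad(j\ge2).\tag{11}$$

Suppose $\beta=\infty$. Then $\eta\to0$. Choose $j_0=\pm1$ with $b_{j_0}\ge b_{-j_0}$. By (11),
$$\sum_j(-1)^j(j-j_0)b_j=-j_0+o(1),$$
which contradicts (10).

Suppose $\beta<\infty$, and put $Q=e^{-\beta/2}$. Then $\mu\to\infty$ and $\eta\to Q<1$. By (7), $b_{j+1}b_{j-1}/b_j^2\to Q^2$ for each fixed $j$. In particular $b_1$ is bounded away from $0$. So along a subsequence there is $\xi>0$ with $b_j\to Q^{j^2}\xi^j$ for every $j$.

By (10), (11) and dominated convergence, $\xi$ is a multiple zero of
$$\sum_{j\in\mathbb Z}(-1)^jQ^{j^2}X^j=\prod_{i\ge1}(1-Q^{2i})(1-Q^{2i-1}X)(1-Q^{2i-1}/X).$$
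This identity is Jacobi's triple product, and it shows that all the zeros are simple. This is a contradiction.

### 5.5 The case where $u/\sqrt n\to0$

Put
$$\zeta=u-i\pi,\qquad R=n/|\zeta|,\qquad x=R/10,\qquad\phi=\phi_x .$$
Then $R\le n/\pi$ and $R/\sqrt n\to\infty$.

**Step 1: the saddle point.** Let $E(\kappa)=W_x(\kappa)e^{-\zeta\kappa}$. We solve
$$1/\omega+\phi'(\omega)=\zeta/n.\tag{12}$$
With $\omega=nv/\zeta$, this reads $1/v-1+O(\varepsilon)=0$ on $|v-1|\le1/2$, by (6). Rouché's theorem gives a solution $\omega=(1+o(1))\,n/\zeta$.

Let $\alpha=\arg\omega$. Since $|\alpha|\le\pi/2+o(1)$, we have $|\alpha|\le2|\sin\alpha|$. The number $\phi'(|\omega|)$ is real. Integrating $\phi''$ along the arc from $|\omega|$ to $\omega$ therefore gives
$$|\operatorname{Im}\phi'(\omega)|\le16\varepsilon\,|\operatorname{Im}\omega|/|\omega|^2 .$$
Taking imaginary parts in (12), we obtain
$$\operatorname{Im}\omega\sim\pi R^2/n\to\infty,\qquad0<\alpha\le7R/n.\tag{13}$$

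Put $g(v)=v-1-\log v$. For real $v\ge1/4$, equation (12) gives $E(\omega v)=E(\omega)e^{-n(g(v)-f(v))}$, where
$$f(v)=\phi(\omega v)-\phi(\omega)-\omega\phi'(\omega)(v-1).$$
Both $f$ and $g$ vanish at $1$, as do their first derivatives. By (6), $|f''|\le8\varepsilon g''$. So $|f|\le8\varepsilon g$, and
$$E(\omega v)=E(\omega)\exp\big(-(1+O(\varepsilon))\,n\,g(v)\big)\qquad\text{uniformly for }v\ge1/4.\tag{14}$$

Let $M=|E(\omega)|=(R/e)^ne^{o(n)}$. Call a quantity *negligible* if its modulus is at most $(R/4)^ne^{o(n)}$. Since $e<4$, a negligible quantity is $o(M)$.

**Step 2: the truncated sums.** For a real polynomial $F$, we have the Lindelöf-type formula
$$\mathcal S[F]=2\operatorname{Re}I[F],\qquad I[F]=e^{-i\pi\delta}\int_\Gamma\frac{F(\kappa)e^{-\zeta\kappa}}{1-e^{2\pi i(\kappa-\delta)}}\,d\kappa,$$
where $\Gamma$ is the ray from $\delta-\frac12$ at angle $\pi/4$. For $u>0$, it follows by summing the residues of $\pi F(\kappa)e^{-u\kappa}/\sin\pi(\kappa-\delta)$ between $\Gamma$ and its conjugate. For $u=0$, it follows by continuity.

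The integrand has no poles in the upper half-plane. It decays exponentially in all directions between $\pi/4$ and $\alpha$. So we may replace $\Gamma$ by the segment from $\delta-\frac12$ to $\omega/4$, followed by the ray $\{\omega v:v\ge1/4\}$.

We apply this to $W_x$ and $LW_x$, where
$$L(\kappa)=\frac{\kappa-\operatorname{Re}\omega}{\operatorname{Im}\omega}.$$

On the segment, $|W_x|\le(e^\varepsilon|\omega|/4)^n$ by (5). Also $|e^{-\zeta\kappa}|\le e^{u/2}$ and $|L|=O(n)$. Within distance $1/4$ of the starting point, the denominator has modulus at least $1$. On the rest of the segment, $1/\operatorname{Im}\kappa=O(n)$, so the reciprocal of the denominator is $O(n)$. The contribution of the segment is therefore negligible.

On the ray, the denominator is $1+o(1)$ uniformly, by (13). Substitute $v=1+w/\sqrt n$. Again by (13),
$$L(\omega v)=i+\frac{\omega w}{\sqrt n\,\operatorname{Im}\omega}=i+O\Big(\frac{\sqrt n}R|w|\Big)=i+o(1)|w| .$$
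Moreover $ng(v)\to w^2/2$ for fixed $w$, and $ng(v)\ge c\min(w^2,|w|)$ for an absolute constant $c>0$. By (14) and dominated convergence,
$$I[W_x]=(1+o(1))J,\qquad I[LW_x]=(i+o(1))J,\qquad J=e^{-i\pi\delta}\,\omega E(\omega)\sqrt{2\pi/n}.$$
Here we used that $|J|\ge M>0$ eventually. Hence
$$\mathcal S[W_x]=2\operatorname{Re}J+o(|J|),\qquad\mathcal S[LW_x]=-2\operatorname{Im}J+o(|J|).\tag{15}$$

**Step 3: removing the truncation.** We claim that (15) also holds with $W$ in place of $W_x$. If $|\zeta|\le100$, then $W_x=W$ by Lemma 6(c). So assume $|\zeta|>100$, which gives $u|\omega|\ge0.9n$. Since $|L(\kappa)|\le n+\kappa$ for $\kappa\ge0$, it suffices to show that
$$\sum_{\kappa\in\delta+\mathbb Z_{\ge0}}(n+\kappa)\,|W(\kappa)-W_x(\kappa)|\,e^{-u\kappa}=o(M).$$

Write $\kappa=|\omega|v$. At these points, $W$ as well as $W_x$ satisfies (5). So the terms with $v<1/4$ have negligible sum. The same is true of the terms with $v>4$, because there
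$$\kappa^ne^{-u\kappa}\le|\omega|^n(ve^{-0.9v})^n\le(|\omega|/4)^ne^{-n(v-4)/2}.$$

Let $1/4\le v\le4$. Since $ne^{-100R}\to0$, Lemma 6(c) gives
$$|W(\kappa)-W_x(\kappa)|\le ne^{-100R}\,W_x(\kappa).$$
We compare $\kappa$ with $\omega v$, which has the same modulus. By (6) and (13),
$$n|\phi(\kappa)-\phi(\omega v)|\le2n\varepsilon\alpha=o(R),\qquad\operatorname{Re}(\zeta\omega v)-u\kappa\le\pi|\omega|v\le13R .$$
Together with (14), this gives
$$W_x(\kappa)e^{-u\kappa}\le e^{14R}|E(\omega v)|\le e^{14R}M.$$
So these terms sum to $O(n^3e^{-86R}M)$. This is $o(M)$, because $R/\sqrt n\to\infty$. The claim follows.

By (9), $\mathcal S[W]=\mathcal S[LW]=0$. So both $\operatorname{Re}J$ and $\operatorname{Im}J$ are $o(|J|)$, which is impossible. This proves Proposition 7, and with it Theorem 4. ∎

## References

- [A] P. Alexandersson, *Real-rooted Eulerian polynomials from permutations, words, and paths*, arXiv:2609.07325.
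- [BB] J. Borcea and P. Brändén, *The Lee–Yang and Pólya–Schur programs I: Linear operators preserving stability*, Invent. Math. 177 (2009).
- [BL] P. Brändén and M. Leander, *Multivariate P-Eulerian polynomials*, arXiv:1604.04140.
- [DK] V. Dotsenko and A. Khoroshkin, *Shuffle algebras, homology, and consecutive pattern avoidance*, Algebra Number Theory 7 (2013).
- [EN] S. Elizalde and M. Noy, *Clusters, generating functions and asymptotics for consecutive patterns in permutations*, Adv. in Appl. Math. 49 (2012).
- [ETZ] S. Elizalde, J. M. Troyka and Y. Zhuang, *Statistics on clusters and r-Stirling permutations*, arXiv:2209.12436.
- [HV] J. Haglund and M. Visontai, *Stable multivariate Eulerian polynomials and generalized Stirling permutations*, European J. Combin. 33 (2012).
- [P] T. K. Petersen, *Enriched P-partitions and peak algebras*, Adv. Math. 209 (2007).
- [Sta] R. P. Stanley, *Enumerative Combinatorics*, Vol. 1, 2nd ed., §3.15.
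- [Ste] J. R. Stembridge, *Enriched P-partitions*, Trans. Amer. Math. Soc. 349 (1997).
- [TY] H. Tang and X. Yan, *Gamma-positivity of inverse descent polynomials with a fixed pinnacle set*, arXiv:2612.13204.
- [W] D. G. Wagner, *Multivariate stable polynomials: theory and applications*, Bull. Amer. Math. Soc. 48 (2011).
- [Z] Y. Zhuang, *A lifting of the Goulden–Jackson cluster method to the Malvenuto–Reutenauer algebra*, arXiv:2108.10309.
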